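\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FC}{\operatorname{FC}}

\title[Finitely-Generated Maximal Left Ideals]{Finitely-generated maximal left ideals of group algebras and measure algebras}
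\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\ell^1(G)$ has no finitely-generated maximal left ideal when $G$ is an infinite discrete group. For every Hermitian locally compact group $G$, we prove that each finitely-generated maximal left ideal of $M(G)$ is generated by a projection; in the unimodular case such ideals therefore exist precisely when $G$ has an integrable irreducible representation. Both theorems rest on a pointwise estimate for approximate solutions of convolution equations. We also show that $\ell^1(G)$ has no weak*-closed maximal left ideal when $G$ is infinite and either ICC or torsion-free, although it has one for certain two-generator infinite groups. Finally, we exhibit a singly-generated maximal left ideal of a measure algebra that is not generated by an idempotent. These results answer four questions of White.
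\end{abstract}

\maketitle

\section{Introduction}
\noindent
This article is about the question of when a maximal left ideal of a group algebra, or of a measure algebra, can be finitely-generated. Generation is always meant algebraically, with no closure taken.

The question grew out of the work of Dales and \.Zelazko \cite{DZ}, who conjectured that an infinite-dimensional unital Banach algebra has at least one maximal left ideal that is not finitely-generated. White \cite{W1} verified this for $\ell^1(G)$ by means of the augmentation ideal. For non-discrete locally compact groups he proved much more: \emph{no} maximal modular left ideal of $L^1(G)$ is finitely-generated. That proof uses a proper dense left ideal, which a unital Banach algebra cannot have, and so it says nothing about discrete groups. In \cite{W2} White obtained the same conclusion for several classes of infinite discrete groups, among them the finitely-generated virtually nilpotent groups and the groups with infinite centre, and he asked what happens in general \cite[Question 8.2(i)]{W2}. Our first theorem settles the matter.

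\begin{theorem}\label{A}
Let $G$ be an infinite discrete group. Then no maximal left ideal of $\ell^1(G)$ is finitely-generated.
\end{theorem}

Combined with \cite{W1}, this shows that the group algebra of a locally compact group has a finitely-generated maximal modular left ideal if and only if the group is finite. By \cite[Proposition 1.5]{DZ}, one may replace `finitely-generated' by `countably-generated' in Theorem \ref{A}.

Measure algebras of non-discrete groups behave differently. If $q\in L^1(G)$ is a minimal projection, then $M(G)*(\delta_e-q)$ is a maximal left ideal of $M(G)$, and for unimodular $G$ Barnes' Theorem \cite{B} links these projections to the integrable irreducible representations. Whether there are any further finitely-generated maximal left ideals was left open in \cite{W2}, even for the Euclidean motion groups. We shall show that there are none when $G$ is Hermitian.

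\begin{theorem}\label{B}
Let $G$ be a Hermitian locally compact group.
\begin{enumerate}
\item[\rm (i)] Let $J$ be a finitely-generated closed left ideal of $M(G)$ such that $J+L^1(G)=M(G)$. Then $J=M(G)*(\delta_e-q)$ for some projection $q\in L^1(G)$.
\item[\rm (ii)] The finitely-generated maximal left ideals of $M(G)$ are exactly the left ideals $M(G)*(\delta_e-q)$ with $q$ a minimal projection in $L^1(G)$.
\item[\rm (iii)] If $G$ is unimodular, then $M(G)$ has a finitely-generated maximal left ideal if and only if $G$ has an integrable irreducible representation.
\end{enumerate}
\end{theorem}

Part (i) may be compared with the work of Host and Parreau \cite{HP} on finitely-generated closed ideals of $M(G)$ for abelian $G$. It implies that the left ideal $\mathcal J_{U,1}$ of $M(\R^2\rtimes SO(2))$ from \cite[Theorem 1.4]{W2} is not finitely-generated; previously only compactly supported generators had been excluded. Some hypothesis on $G$ is needed: in Example \ref{tree} we find a singly-generated maximal left ideal of a measure algebra that is not generated by an idempotent, and this answers \cite[Question 8.1(ii)]{W2}.

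A finitely-generated closed left ideal of $M(G)$ is weak*-closed, and the cases of Theorem \ref{A} in \cite{W2} were obtained by ruling out weak*-closed maximal left ideals. White asked whether $\ell^1(G)$ can have such an ideal for infinite $G$, and whether a weak*-closed left ideal of a measure algebra can fail to be finitely-generated \cite[Questions 8.2(ii) and 8.1(i)]{W2}. The answer to both questions is yes, but the groups that occur in the first are rather special. We write $\FC(G)$ for the union of the finite conjugacy classes of $G$.

\begin{theorem}\label{C}
\begin{enumerate}
\item[\rm (i)] Let $G$ be an infinite discrete group such that $\ell^1(G)$ has a weak*-closed maximal left ideal. Then $\FC(G)$ is infinite and locally finite. In particular, $G$ is neither ICC nor torsion-free.
\item[\rm (ii)] There is an infinite group $G$ on two generators such that $\ell^1(G)$ has a weak*-closed maximal left ideal. This left ideal is not finitely-generated.
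\end{enumerate}
\end{theorem}

We now describe the method. A finite set of generators for a left ideal gives a system of convolution equations. The ideal is closed precisely when every approximate solution is uniformly close to an exact one. In Theorem \ref{est} we improve this to a pointwise estimate, which passes to functions with values in a Hilbert space. Theorem \ref{B} follows by applying the estimate to unitary representations. Omland \cite{O} has recently shown that the Hermitian discrete groups are just the FC-hypercentral ones, so Theorem \ref{A} needs a different argument for most groups. We show that suitable square-summable functions on the FC-hypercentre $Z$ can be interpolated by solutions that decay away from $Z$. We then use the ICC group $G/Z$ to run an iteration whose limit contradicts the Jacobson Density Theorem.

Some ideas are borrowed from other contexts. Commutators with slowly varying cut-off functions are a standard tool for comparing lower bounds of operators on different $\ell^p$-spaces \cite{Sj,ABK,T}. The switching elements in Lemma \ref{switch} come from the work of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}. The induction in Lemma \ref{trace} adapts an orthogonality argument used by B\'edos and Omland \cite{BO} for traces.

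Section 2 contains preliminaries, and the pointwise estimate is proved in Section 3. Theorem \ref{B} is deduced in Section 4. Section 5 deals with interpolation, and in Section 6 we prove Theorems \ref{A} and \ref{C}(i). Section 7 contains the examples, including Theorem \ref{C}(ii), and Section 8 records what remains open.

\section{Background and Notation}
\noindent
Let $G$ be a locally compact group. We identify $M(G)$ with $C_0(G)'$ through the pairing $\int\phi\dd\mu$, and regard $L^1(G)$ as an ideal of $M(G)$. A \emph{projection} is a self-adjoint idempotent, and a projection $q\in L^1(G)$ is \emph{minimal} if $L^1(G)*q$ is a minimal left ideal of $L^1(G)$. Representations of groups are unitary and strongly continuous. The group $G$ is \emph{Hermitian} if self-adjoint elements of $L^1(G)$ have real spectrum. In that case spectra in $L^1(G)$ and in $C^*(G)$ coincide \cite[Theorem 11.4.1]{P}, and $G$ is amenable by a theorem of Samei and Wiersma \cite{SW}.

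Let $\phi$ be a bounded continuous function on $G$ with values in a Hilbert space. We write $|\phi|$ for its pointwise norm, and put
$$L_g\phi(t)=\phi(g^{-1}t),\qquad R_\mu\phi(t)=\int_G\phi(ts)\dd\mu(s)\qquad(g,t\in G,\ \mu\in M(G)).$$
We abbreviate $R_{\delta_g}$ to $R_g$. The operators $L_g$ and $R_\mu$ commute, and $R_\mu R_\nu=R_{\mu*\nu}$. By H\"older's inequality,
\begin{equation}\label{jensen}
|R_\mu\phi|^p\leq\|\mu\|^{p-1}R_{|\mu|}(|\phi|^p)\qquad(1<p<\infty).
\end{equation}

Let $J$ be a left ideal of $M(G)$. We call $\phi$ a \emph{solution} for $J$ if $R_\mu\phi=0$ for all $\mu\in J$; it is enough to check this on generators. We write $V$ for the space of scalar-valued solutions, which is invariant under left translation, and $V_0=V\cap C_0(G)$. Thus $V_0$ is the pre-annihilator of $J$. In particular $V_0\neq\{0\}$ when $J$ is proper and weak*-closed.

Suppose that $J=\sum_{i=1}^nM(G)*\mu_i$ is closed. Then $J$ is the range of the adjoint of the map $\phi\mapsto(R_{\mu_i}\phi)_i$ from $C_0(G)$ to $C_0(G)^n$. By the Closed Range Theorem, $J$ is weak*-closed and there is $C>0$ with the following property: for each $\phi\in C_0(G)$ there exists $\psi\in V_0$ such that
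\begin{equation}\label{closed}
\|\phi-\psi\|_\infty\leq C\max_i\|R_{\mu_i}\phi\|_\infty .
\end{equation}

Now let $G$ be discrete. A bounded pointwise limit of elements of $V$ then belongs to $V$. We shall use maximality through the next lemma.

\begin{lemma}\label{density}
Let $J$ be a maximal left ideal of $\ell^1(G)$.
\begin{enumerate}
\item[\rm (i)] Each central element of $\ell^1(G)$ is congruent modulo $J$ to a multiple of $\delta_e$.
\item[\rm (ii)] Let $x_1,\ldots,x_m\in\ell^1(G)$ be linearly independent modulo $J$. If $\psi_1,\ldots,\psi_m\in V$ and $\sum_jR_{x_j}\psi_j=0$, then $\psi_1=\cdots=\psi_m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphisms of the simple module $\ell^1(G)/J$ are scalars \cite[Theorem 4.2.11]{P}, which gives (i). For (ii), fix $l$. By the Jacobson Density Theorem there is $u\in\ell^1(G)$ with $u*x_l-\delta_e\in J$ and $u*x_j\in J$ for $j\neq l$. Then $\psi_l=R_u\sum_jR_{x_j}\psi_j=0$.
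\end{proof}

We recall some group theory, for which see \cite[\S4.3]{R}. A group $G$ is \emph{ICC} if $G\neq\{e\}=\FC(G)$. The subgroup $\FC(G)$ is always amenable. If it is a torsion group then it is locally finite, and if it is finite then $G/\FC(G)$ is trivial or ICC. Define normal subgroups by $Z_1=\FC(G)$ and $Z_{\alpha+1}/Z_\alpha=\FC(G/Z_\alpha)$, taking unions at limit ordinals. This series stabilises at the \emph{FC-hypercentre} $Z$ of $G$. The group $Z$ is amenable, and $G/Z$ is trivial or ICC.

A group is never a finite union of cosets of subgroups of infinite index \cite{N2}. Applying this to centralisers and to the trivial subgroup gives the following.

\begin{lemma}[B.~H.~Neumann]\label{neumann}
Let $G$ be an infinite group and let $F,F'\subset G$ be finite, with $F\cap\FC(G)=\emptyset$. Then there is $g\in G\setminus F'$ such that $gFg^{-1}\cap F'=\emptyset$. \qed
\end{lemma}

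\section{Approximate Solutions of Convolution Equations}
\noindent
In this section $G$ is an arbitrary locally compact group. Our aim is the following strengthening of \eqref{closed}. Note that the condition $J+L^1(G)=M(G)$ is automatic when $G$ is discrete.

\begin{theorem}\label{est}
Let $J=\sum_{i=1}^nM(G)*\mu_i$ be a closed left ideal such that $J+L^1(G)=M(G)$. Then there exist $p\in[2,\infty)$ and a positive measure $\kappa\in M(G)$ with the following properties.
\begin{enumerate}
\item[\rm (i)] For each Hilbert space $\cH$ and each bounded continuous $\Phi\colon G\to\cH$, there is a solution $\Psi\colon G\to\cH$ such that, at every point of $G$,
\begin{equation}\label{main}
|\Phi-\Psi|^p\leq R_\kappa\Big(\sum_{i}|R_{\mu_i}\Phi|^p\Big).
\end{equation}
\item[\rm (ii)] Suppose also that $\sigma$ is a representation on $\cH$ of a closed amenable subgroup $Z$, and that $\Phi(zg)=\sigma(z)\Phi(g)$ for $z\in Z$ and $g\in G$. Then $\Psi$ may be chosen to satisfy the same identity.
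\end{enumerate}
\end{theorem}

We first show that \eqref{closed} persists for slowly varying weights.

\begin{lemma}\label{weighted}
Suppose that \eqref{closed} holds. Let $w\colon G\to[0,\infty)$ be bounded and continuous, and suppose that
$$\int_G|w(gs)-w(g)|\dd|\mu_i|(s)\leq\frac{w(g)}{4C}$$
for all $g\in G$ and all $i$. If $\phi\in C_0(G)$ and $|R_{\mu_i}\phi|\leq w$ for all $i$, then there is $\psi\in V_0$ with $|\phi-\psi|\leq4Cw$.
\end{lemma}

\begin{proof}
Suppose that $t>0$ and that $\phi_t\in\phi+V_0$ satisfies $|\phi_t|\leq4C(w+t)$. For large $t$ we may take $\phi_t=\phi$. Put $\chi=t/(w+t)$. Then
$$R_{\mu_i}(\chi\phi_t)(g)=\chi(g)R_{\mu_i}\phi(g)+\int_G(\chi(gs)-\chi(g))\phi_t(gs)\dd\mu_i(s).$$
The first term has modulus at most $t$. So does the second, because
$$|\chi(gs)-\chi(g)|\,|\phi_t(gs)|\leq4Ct\,\frac{|w(gs)-w(g)|}{w(g)+t}.$$
By \eqref{closed} there is $r\in\chi\phi_t+V_0$ with $\|r\|_\infty\leq2Ct$. The function $\phi_{t/2}=(1-\chi)\phi_t+r$ belongs to $\phi+V_0$ and satisfies $|\phi_{t/2}|\leq4C(w+t/2)$. Moreover $\|\phi_{t/2}-\phi_t\|_\infty\leq6Ct$. Repeating this step, we obtain a uniformly convergent sequence in $\phi+V_0$ whose limit is dominated by $4Cw$.
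\end{proof}

The next lemma supplies the weights. The point is that a high root of a function satisfying a Harnack inequality varies slowly.

\begin{lemma}\label{weights}
Let $k\in C_c(G)$ be non-negative and non-zero, let $\nu\in M(G)$ be positive, and let $\eps>0$. There exist $p\in[2,\infty)$ and $\kappa_0\in M(G)$ with $\kappa_0\geq k$ such that, for every non-negative $\theta\in C_0(G)$, the function $w=(R_{\kappa_0}\theta)^{1/p}$ satisfies
$$\int_G|w(gs)-w(g)|\dd(k*\nu)(s)\leq\eps w(g)\qquad(g\in G).$$
\end{lemma}

\begin{proof}
By enlarging $\nu$, we may suppose that its support is an open $\sigma$-compact subgroup $H$ containing $\supp k$, and that $\lambda=k*\nu$ has norm at least $1$. Put $a=2\|\lambda\|$ and
$$\kappa_0=\sum_{j=0}^\infty a^{-j}\lambda^{*j}*k.$$
Then $\kappa_0\geq k$ and $\lambda*\kappa_0\leq a\kappa_0$. Every term of the series has $k$ as a left factor, so $\kappa_0=k*\kappa'$ for some positive $\kappa'\in M(G)$.

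Let $F\subset H$ be compact and symmetric, with $\lambda(G\setminus F)\leq1$. The function $\lambda*k$ is continuous and strictly positive on $H$, so there is $A\geq1$ with $\delta_s*k\leq A\,\lambda*k$ for all $s\in F$. Convolving on the right by $\kappa'$ gives $\delta_s*\kappa_0\leq aA\kappa_0$. Since $w(gs)^p=R_{\delta_s*\kappa_0}\theta(g)$ and $F$ is symmetric, we obtain
$$(aA)^{-1}w(g)^p\leq w(gs)^p\leq aA\,w(g)^p\quad(s\in F),\qquad\int_Gw(gs)^p\dd\lambda(s)\leq a\,w(g)^p.$$
We use the first estimate on $F$, and the second together with H\"older's inequality on $G\setminus F$. For $p\geq2$ this gives
$$\int_G|w(gs)-w(g)|\dd\lambda(s)\leq\Big(\|\lambda\|\big((aA)^{1/p}-1\big)+\lambda(G\setminus F)+\big(a\lambda(G\setminus F)\big)^{1/2}\Big)w(g).$$
It remains to choose first $F$ and then $p$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
\emph{Step 1: changing the generators.} Consider the assertion that, for some $p\geq2$ and $\kappa$, every scalar $\Phi\in C_0(G)$ satisfies \eqref{main} with some $\Psi\in V_0$. By \eqref{jensen}, its truth does not depend on the choice of a finite generating set for $J$. It also holds for $J$ as soon as it holds for $J*v$, where $v\in M(G)$ is invertible. Indeed, apply it to $R_{v^{-1}}\Phi$ with the generators $\mu_i*v$, and then apply $R_v$ and \eqref{jensen}.

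Take $u_0\in L^1(G)$ with $\delta_e-u_0\in J$. Choose a probability density $k_0\in C_c(G)$ such that $b=u_0-k_0*u_0$ has norm less than $1$, and put $v=(\delta_e-b)^{-1}$. Since
$$\delta_e-b-k_0=(\delta_e-k_0)*(\delta_e-u_0)\in J,$$
we have $\delta_e-k_0*v\in J*v$. In proving the assertion we may therefore suppose that $\mu_0:=\delta_e-u$ belongs to $J$, where $u=k_0*v$. Then $J*u\subset J$, and $J$ is generated by $\mu_0$ and the elements $\alpha_i=\mu_i*u$ of $J\cap L^1(G)$, for $1\leq i\leq n$. The surjections form an open subset of the bounded operators from $M(G)^{n+1}$ to $J$. Hence $J$ is generated by $\mu_0$ and the elements $k_1*\alpha_i$, for a suitable probability density $k_1\in C_c(G)$. So we may suppose that $\mu_i=k_1*\alpha_i$ for $1\leq i\leq n$, with $\alpha_i\in J$.

\emph{Step 2: scalar functions.} Put $k=k_0+k_1$ and $\nu=|v|+\sum_i|\alpha_i|$, so that $|\mu_i|\leq\delta_e+k*\nu$ for $0\leq i\leq n$. Let $C$ be the constant in \eqref{closed} for the generators $\mu_0,\ldots,\mu_n$, and take $p$ and $\kappa_0$ from Lemma \ref{weights} with $\eps=1/(4C)$. The measures $\beta_0=v*\mu_0$ and $\beta_i=\alpha_i*u$ belong to $J$, and
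$$\mu_0*u=u*\mu_0=k_0*\beta_0,\qquad\mu_i*u=k_1*\beta_i\quad(1\leq i\leq n).$$
Given $\phi\in C_0(G)$, let $\theta=\sum_{i=0}^n|R_{\beta_i}\phi|^p$. By \eqref{jensen}, $|R_{\mu_i}R_u\phi|^p\leq R_k\theta\leq R_{\kappa_0}\theta$ for all $i$. Lemma \ref{weighted} now gives $\psi\in V_0$ with
$$|R_u\phi-\psi|^p\leq(4C)^pR_{\kappa_0}\theta.$$
We have $\phi-R_u\phi=R_{\mu_0}\phi$, and each $\beta_i$ lies in the left ideal generated by $\mu_0,\ldots,\mu_n$. Another application of \eqref{jensen} proves the assertion. We now return to the original ideal and generators.

\emph{Step 3: vector-valued functions.} Let $\Phi=(\phi_1,\ldots,\phi_m)\in C_0(G)^m$. For $\epsilon\in\{\pm1\}^m$ put $\phi_\epsilon=\sum_j\epsilon_j\phi_j$, and choose $\psi_\epsilon\in V_0$ as in the scalar case. Let $\E$ denote the average over $\epsilon$, and define $\Psi=(\E\,\epsilon_j\psi_\epsilon)_{j=1}^m$. The inequalities of Bessel and Khintchine give
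$$|\Phi-\Psi|^p\leq\E|\phi_\epsilon-\psi_\epsilon|^p\leq R_\kappa\Big(\sum_i\E|R_{\mu_i}\phi_\epsilon|^p\Big)\leq B_p\,R_\kappa\Big(\sum_i|R_{\mu_i}\Phi|^p\Big),$$
where $B_p$ depends only on $p$. We absorb $B_p$ into $\kappa$.

Every $\cH$-valued solution satisfies $\Psi=R_{u_0}\Psi$, and hence
\begin{equation}\label{equi}
|\Psi(gs)-\Psi(g)|\leq\|\delta_s*u_0-u_0\|\,\|\Psi\|_\infty\qquad(g,s\in G).
\end{equation}
So if a uniformly bounded net of solutions converges weakly at each point, then the limit is continuous, the scalar coefficients converge locally uniformly, and the limit is a solution. Thus the solutions with a given uniform bound form a compact set for pointwise weak convergence.

A general $\Phi$ is the locally uniform limit of a bounded net of compactly supported continuous functions with values in finite-dimensional subspaces. The right-hand side of \eqref{main} is uniformly bounded and converges pointwise along this net. A cluster point of the corresponding solutions satisfies (i).

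\emph{Step 4: equivariance.} Under the hypothesis of (ii), the right-hand side of \eqref{main} is invariant under left translation by $Z$. The solutions satisfying \eqref{main} form a non-empty compact convex set. The group $Z$ acts affinely on this set by $(z\cdot\Psi)(g)=\sigma(z)\Psi(z^{-1}g)$, and the action is continuous by \eqref{equi}. As $Z$ is amenable, there is a fixed point.
\end{proof}

\section{Hermitian Groups and Barnes' Theorem}
\noindent
For an amenable group, Theorem \ref{est} turns closedness of a left ideal into a spectral gap in every representation. When the group is Hermitian, this gap is already present in the group algebra.

\begin{proof}[Proof of Theorem \ref{B}]
(i) Choose $u\in L^1(G)$ with $\mu_1:=\delta_e-u\in J$. Replacing each given generator $\mu$ by $\mu*u=\mu-\mu*\mu_1$, we obtain generators $\mu_1,\ldots,\mu_n$ of $J$ with $\mu_2,\ldots,\mu_n\in L^1(G)$. Put
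$$h=\sum_i\mu_i^**\mu_i\in J\cap(\delta_e+L^1(G)).$$
Let $(\pi,\cH)$ be the universal representation of $G$, and note that $\ker\pi(h)=\bigcap_i\ker\pi(\mu_i)$.

Let $\xi\in\cH$. Since $G$ is amenable, we may apply Theorem \ref{est}(ii) with $Z=G$ and $\Phi(g)=\pi(g)\xi$. The resulting solution has the form $\Psi(g)=\pi(g)\xi_0$, where $\xi_0\in\ker\pi(h)$. As $p\geq2$, \eqref{main} gives
$$\|\xi-\xi_0\|^2\leq\|\kappa\|^{2/p}\sum_i\|\pi(\mu_i)\xi\|^2=\|\kappa\|^{2/p}\langle\pi(h)\xi,\xi\rangle .$$
Therefore $\pi(h)$ is bounded below on $(\ker\pi(h))^\perp$, and $0$ is not an accumulation point of its spectrum. Because $G$ is Hermitian, the same holds for the spectrum of $h$ in $A=\C\delta_e+L^1(G)$.

Let $q\in A$ be the Riesz idempotent of $h$ at $0$. Then $\delta_e-q\in A*h\subset J$. Also $q\in L^1(G)$, since $h\in\delta_e+L^1(G)$. The operator $\pi(q)$ is the orthogonal projection onto $\ker\pi(h)$, and $\pi$ is faithful on $L^1(G)$. Hence $q=q^*$ and $\mu_i*q=0$ for each $i$. It follows that $J=M(G)*(\delta_e-q)$.

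(ii) For a projection $q\in L^1(G)$ we have $M(G)/M(G)*(\delta_e-q)\cong M(G)*q=L^1(G)*q$. This module is simple over $M(G)$ if and only if it is simple over $L^1(G)$, because $L^1(G)*x$ is a non-zero $M(G)$-submodule whenever $x\neq0$. So $M(G)*(\delta_e-q)$ is maximal if and only if $q$ is minimal.

Now let $J$ be a finitely-generated maximal left ideal. It is closed, hence weak*-closed, and so it does not contain the weak*-dense ideal $L^1(G)$. Thus $J+L^1(G)=M(G)$, and (i) applies.

(iii) Each minimal projection determines an irreducible representation, and for unimodular $G$ the representations so obtained are precisely the integrable ones \cite[Theorem 1]{B}. Now use (ii).
\end{proof}

\section{Interpolation along the FC-Hypercentre}
\noindent
In this section and the next, $G$ is discrete. Given a normal subgroup $Z$, we write $\Gamma=G/Z$, and identify functions on $\Gamma$ with functions on $G$ that are constant on cosets. Each operator $R_\mu$ maps $c_0(\Gamma)$ into itself. The \emph{profile} of a function $\phi\colon G\to\C^m$ is
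$$[\phi](a)=\Big(\sum_{g\in a}|\phi(g)|^2\Big)^{1/2}\qquad(a\in\Gamma).$$
Clearly $[L_g\phi]=L_g[\phi]$ and $[R_\mu\phi]\leq R_{|\mu|}[\phi]$.

\begin{definition}\label{defint}
A left ideal $J$ of $\ell^1(G)$ \emph{admits interpolation along $Z$} if there exist a non-zero closed subspace $\cK\subset\ell^2(Z)$, elements $d_1,\ldots,d_m\in G$, and $\omega_0\in c_0(\Gamma)$ such that the following hold, where $\Pi\psi=\sum_jR_{d_j}\psi_j$ for $\psi=(\psi_j)\in V^m$.
\begin{enumerate}
\item[(I1)] If $\psi\in V$ and $[\psi]\in c_0(\Gamma)$, then $z\mapsto\psi(gzh)$ belongs to $\cK$ for all $g,h\in G$.
\item[(I2)] For each $\beta\in\cK$ there is $\psi\in V^m$ with $(\Pi\psi)|_Z=\beta$ and $[\psi]\leq\|\beta\|_2\,\omega_0$.
\end{enumerate}
\end{definition}

The purpose of this section is to prove the following.

\begin{proposition}\label{interp}
A finitely-generated maximal left ideal of $\ell^1(G)$ admits interpolation along the FC-hypercentre of $G$.
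\end{proposition}

For the rest of the section, $J=\sum_{i=1}^n\ell^1(G)*f_i$ is a maximal left ideal, with $\|f_i\|_1\leq1$, and $Z$ is the FC-hypercentre. Take $p$ and $\kappa$ from Theorem \ref{est}. A function $\phi\colon G\to\C^m$ with bounded profile corresponds to the bounded function $\Phi\colon G\to\ell^2(Z)^m$ given by $\Phi(g)(z)=\phi(z^{-1}g)$. The functions $\Phi$ that arise are exactly those which are equivariant for the left regular representation of $Z$, and $|\Phi|=[\phi]$. So Theorem \ref{est}(ii) provides $\psi\in V^m$ with
\begin{equation}\label{profile}
[\phi-\psi]^p\leq R_\kappa\Big(\sum_i[R_{f_i}\phi]^p\Big).
\end{equation}

We start by finding one solution with a decaying profile.

\begin{lemma}\label{exists}
There is $\psi_0\in V$ with $\psi_0(e)=1$ and $[\psi_0]\in c_0(\Gamma)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $3\eps(n\|\kappa\|)^{1/p}\leq1/2$. By translating and scaling a non-zero element of $V_0$, we obtain $\phi_0\in V_0$ with $\phi_0(e)=1=\|\phi_0\|_\infty$. Choose a finite symmetric set $F\ni e$ such that $|\phi_0|\leq\eps$ off $F$ and $\|f_i-\one_Ff_i\|_1\leq\eps$ for each $i$. Put $\phi=\one_F\phi_0$. Then $\|R_{f_i}\phi\|_\infty\leq\eps$, so $R_{\one_Ff_i}\phi$ is bounded by $2\eps$. The latter function is supported in $F^2$.

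Let $\Lambda\subset Z$ be finite and non-empty. Let $S\subset\Lambda$ be maximal subject to the sets $sF^2$ $(s\in S)$ being pairwise disjoint, so that $|\Lambda|\leq|F|^4|S|$. Define $\Phi=(L_s\phi)_{s\in S}\colon G\to\ell^2(S)$. By disjointness, $|\Phi|\leq\one_{ZF}$ and $|R_{f_i}\Phi|\leq3\eps$. Theorem \ref{est}(i) gives a solution $\Psi=(\psi_s)_{s\in S}$ with $|\Phi-\Psi|\leq1/2$ and
$$|\Psi|\leq\omega:=\one_{ZF}+\Big(R_\kappa\sum_i(R_{|f_i|}\one_{ZF})^p\Big)^{1/p}.$$
Here $\omega$ belongs to $c_0(\Gamma)$ and does not depend on $\Lambda$.

Define $\psi_\Lambda\in V$ by $\psi_\Lambda(g)=|S|^{-1}\sum_{s\in S}\psi_s(sg)$. Then $\|\psi_\Lambda\|_\infty\leq3/2$ and $\operatorname{Re}\psi_\Lambda(e)\geq1/2$. For finite $Y\subset Z$ and $g\in G$,
$$\sum_{y\in Y}|\psi_\Lambda(yg)|^2\leq\frac1{|S|}\sum_{s\in S}\sum_{y\in Y}|\psi_s(syg)|^2\leq\frac1{|S|}\sum_{z\in\Lambda Y}|\Psi(zg)|^2\leq|F|^4\frac{|\Lambda Y|}{|\Lambda|}\,\omega(g)^2.$$
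Let $\Lambda$ run through a right F\o lner net for $Z$. A pointwise cluster point $\psi$ of $(\psi_\Lambda)$ belongs to $V$, and satisfies $\psi(e)\neq0$ and $[\psi]\leq|F|^2\omega$. Take $\psi_0=\psi/\psi(e)$.
\end{proof}

We next define $\cK$. Let $D$ be a finite conjugacy class of $G$, so that $D\subset Z$. By Lemma \ref{density}(i) there is $\lambda_D\in\C$ with $\one_D-\lambda_D\delta_e\in J$. Set
$$\cK=\Big\{\beta\in\ell^2(Z):\sum_{c\in D}\beta(zc)=\lambda_D\beta(z)\text{ for all }z\in Z\text{ and all finite classes }D\Big\}.$$
Since $\one_D$ is central, (I1) holds. Moreover $\cK$ is invariant under left and right translation by $Z$, and under the maps $\beta\mapsto\beta^g$ $(g\in G)$, where $\beta^g(z)=\beta(gzg^{-1})$.

Let $\cS$ be the set of positive definite functions $\rho$ on $Z$ such that $\rho(e)=1$ and $\sum_{c\in D}\rho(c^{-1})=\lambda_D$ for every finite class $D$. It is convex, compact for pointwise convergence, and invariant under the maps $\rho\mapsto\rho^g$. We write $\rho(u)=\sum_z\rho(z)u(z)$ for $u\in\ell^1(Z)$. For $\xi\in\cK$, put $\rho_\xi(z)=\langle\xi*\delta_z,\xi\rangle$. Then
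$$\rho_\xi(u*u^*)=\|\xi*u\|_2^2,\qquad\rho_{\xi^g}=(\rho_\xi)^g,$$
and $\rho_\xi\in\cS$ when $\|\xi\|_2=1$. The first identity holds for every $u\in\ell^1(G)$ supported in a single coset of $Z$, since right translation of $u$ changes neither side.

Let $P$ be the orthogonal projection of $\ell^2(Z)$ onto $\cK$, and put $\zeta=P\delta_e$. Since $\psi_0|_Z\in\cK$, we have $\langle\psi_0|_Z,\zeta\rangle=1$, so that $0<\|\zeta\|_2\leq1$. The invariance properties of $\cK$ show that $\zeta*u=Pu$ for $u\in\ell^1(Z)$, and that $\zeta^g=\zeta$ for $g\in G$. Being square-summable, $\zeta$ therefore vanishes off $\FC(G)$. Put $\tau=\rho_\zeta/\|\zeta\|_2^2\in\cS$. Then
\begin{equation}\label{tau}
\tau(u)=\frac{\langle u,\zeta\rangle}{\|\zeta\|_2^2},\qquad\tau(u*u^*)\leq\frac{\|u\|_2^2}{\|\zeta\|_2^2}\qquad(u\in\ell^1(Z)).
\end{equation}
In particular, $\tau$ is $G$-invariant and vanishes off $\FC(G)$.

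\begin{lemma}\label{trace}
Every non-empty closed convex $G$-invariant subset $Q$ of $\cS$ contains $\tau$.
\end{lemma}

\begin{proof}
The sets $Q_\alpha=\{\rho\in Q:\rho=\tau\text{ on }Z_\alpha\}$ are compact and $G$-invariant. We show by transfinite induction that they are non-empty. Compactness takes care of limit ordinals.

Let $F$ be a finite union of finite classes. Its centraliser has finite index in $G$. Averaging over a transversal, we obtain $\rho\in Q$ which is constant on each class in $F$. Since $\rho$ and $\tau$ have the same sum over each finite class, they agree on $F$. By compactness, $Q_1\neq\emptyset$.

Suppose that $\alpha\geq1$ and $\rho\in Q_\alpha$. For $u\in\ell^1(Z_\alpha)$ and $z\in Z$, the Cauchy--Schwarz inequality and \eqref{tau} give
$$|\rho(u*\delta_z)|^2\leq\rho(u*u^*)=\tau(u*u^*)\leq\|u\|_2^2/\|\zeta\|_2^2.$$
Hence $\rho$ is square-summable on each coset of $Z_\alpha$ in $Z$. Let $F\subset Z_{\alpha+1}\setminus Z_\alpha$ be finite, and let $\eps>0$. The $G$-conjugates of elements of $F$ lie in finitely many cosets of $Z_\alpha$, so $|\rho|\geq\eps$ at only finitely many of them. By Lemma \ref{neumann} there is $g\in G$ with $|\rho^g|<\eps$ on $F$. By compactness, some element of $Q_\alpha$ vanishes on $Z_{\alpha+1}\setminus Z_\alpha$, and this element belongs to $Q_{\alpha+1}$.
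\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
It remains to verify (I2). Put $C_1=(n\|\kappa\|)^{1/p}$, and fix $\eps>0$ with $(1+C_1)\eps<1/2$. Truncating $\psi_0$ gives a finitely supported function $\phi$ with $[\phi-\psi_0]\leq\eps$. For $a\in\Gamma$ put $u_{i,a}=\one_aR_{f_i}\phi$. Then $\|u_{i,a}\|_2\leq\eps$, and $\sum_a\|u_{i,a}\|_1<\infty$. The second property implies that
$$E(\rho)=\sup_{i,a}\rho(u_{i,a}*u_{i,a}^*)^{1/2}$$
is a continuous function on $\cS$. Thus the set
$$U=\{\rho\in\cS:|\rho(\phi|_Z)|-C_1E(\rho)>1/2\}$$
is open. It contains $\tau$, because \eqref{tau} gives
$$|\tau(\phi|_Z)|-C_1E(\tau)\geq\frac{1-(1+C_1)\eps\|\zeta\|_2}{\|\zeta\|_2^2}>\frac12 .$$

Let $\rho\in\cS$. By Lemma \ref{trace}, some finite convex combination of conjugates of $\rho$ lies in $U$, and the same combination works on a neighbourhood of $\rho$. By compactness there are $d_1,\ldots,d_m\in G$ such that the convex hull of $\rho^{d_1},\ldots,\rho^{d_m}$ meets $U$ for \emph{every} $\rho\in\cS$.

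Let $\xi\in\cK$ be a unit vector. Choose $t_j\geq0$ with $\sum_jt_j=1$ such that $\rho:=\sum_j\rho_{\xi_j}\in U$, where $\xi_j=t_j^{1/2}\xi^{d_j}$. Define $\phi'=(\xi_j*\phi)_j\colon G\to\C^m$. Then $[\phi'](a)\leq\|\one_a\phi\|_1$, and
$$[R_{f_i}\phi'](a)=\Big(\sum_j\|\xi_j*u_{i,a}\|_2^2\Big)^{1/2}\leq\min\{E(\rho),\|u_{i,a}\|_1\}.$$
By \eqref{profile} there is $\psi'\in V^m$ with $[\phi'-\psi']\leq C_1E(\rho)$ and $[\psi']\leq\omega_1$, where $\omega_1\in c_0(\Gamma)$ does not depend on $\xi$. Since $\sum_j\langle\phi'_j|_Z,\xi_j\rangle=\rho(\phi|_Z)$ and $\rho\in U$, we have
$$\Big|\sum_j\langle\psi'_j|_Z,\xi_j\rangle\Big|\geq\frac12.$$
Put $\psi_j=t_j^{1/2}L_{d_j}\psi'_j$ and $\omega_2=\max_jL_{d_j}\omega_1$. Then $[\psi]\leq\omega_2$, and the last inequality says that $|\langle(\Pi\psi)|_Z,\xi\rangle|\geq1/2$.

The set $\{(\Pi\psi)|_Z:\psi\in V^m,\ [\psi]\leq\omega_2\}$ is an absolutely convex subset of $\cK$. It is bounded and pointwise compact, hence weakly compact. By what we have just proved and the Hahn--Banach Theorem, it contains the closed ball of radius $1/2$ in $\cK$. So (I2) holds with $\omega_0=2\omega_2$.
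\end{proof}

\section{Maximal Left Ideals for Discrete Groups}
\noindent
We shall now show that interpolation along a normal subgroup with ICC quotient is incompatible with maximality. The ICC condition enters through the following lemma.

\begin{lemma}\label{switch}
Let $\Gamma$ be an ICC group, let $X\subset Y\subset\Gamma$ be finite with $e\in Y=Y^{-1}$, and let $N\in\N$. Then there are $\gamma_1,\ldots,\gamma_N\in\Gamma$ such that:
\begin{enumerate}
\item[\rm (i)] the sets $Y$ and $a\gamma_iY$ $(a\in X,\ 1\leq i\leq N)$ are pairwise disjoint;
\item[\rm (ii)] for each $h\in\Gamma$, there is at most one $i$ with $h\gamma_i\in Y$;
\item[\rm (iii)] for each $h\in\Gamma\setminus X$, there are at most two $i$ with $h\gamma_i\in\bigcup_jX\gamma_jY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_l=Y\cup\{\gamma_i^{\pm1}:i<l\}$. By Lemma \ref{neumann} we may choose the elements successively so that
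$$\gamma_l\notin A_l^7,\qquad\gamma_lA_l^7\gamma_l^{-1}\cap A_l^7=\{e\}.$$
The first condition gives (ii). It also gives (i), except for pairs of sets $a\gamma_iY$ and $a'\gamma_iY$, and these are covered by the second condition.

For (iii), fix $h\notin X$. Call $(i,j)$ a \emph{pair of level} $\max\{i,j\}$ if $h=a\gamma_jb\gamma_i^{-1}$ for some $a\in X$ and $b\in Y$. If there is a pair of level $l$, then $h\notin A_l^4$. Indeed, otherwise we would have $\gamma_l\in A_l^7$ when $i\neq j$, whereas when $i=j$ we would have $\gamma_lb\gamma_l^{-1}=a^{-1}h\in A_l^5$, forcing $h=a$. On the other hand, a pair of level less than $l$ shows that $h\in A_l^4$. So all pairs have the same level $l$.

It now suffices to exclude two pairs $(i,l)$ and $(i',l)$ with $i'<i<l$. From $a\gamma_lb\gamma_i^{-1}=a'\gamma_lb'\gamma_{i'}^{-1}$ we obtain
$$\gamma_l\big(b\gamma_i^{-1}\gamma_{i'}b'^{-1}\big)\gamma_l^{-1}=a^{-1}a'.$$
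The element in brackets must therefore be $e$. This gives $\gamma_i\in A_i^3$, a contradiction.
\end{proof}

Suppose that $J$ admits interpolation along a normal subgroup $Z$, and that $\Gamma=G/Z$ is ICC. Keep the notation of Definition \ref{defint}, and fix $B>\|\omega_0\|_\infty$. For $x\in\ell^1(G)^m$ and $\psi\in V^m$, write $R_x\psi=\sum_jR_{x_j}\psi_j$. Given $\eps>0$, we say that $x$ is \emph{$\eps$-admissible} if there is $\omega\in c_0(\Gamma)$ with $\|\omega\|_\infty<B$ such that, for each $\beta\in\cK$, some $\psi\in V^m$ satisfies
\begin{equation}\label{adm}
(\Pi\psi)|_Z=\beta,\qquad[\psi]\leq\|\beta\|_2\,\omega,\qquad[R_x\psi]\leq\eps\|\beta\|_2.
\end{equation}

\begin{lemma}\label{step}
If $x$ is $\eps$-admissible, then there is an $(\eps/2)$-admissible $x'$ with $\|x'_j-x_j\|_1\leq4\eps$ for each $j$.
\end{lemma}

\begin{proof}
Let $\omega$ be as in the definition, and put $b=\|\omega\|_\infty$. For each $\beta\in\cK$ with $\|\beta\|_2\leq1$, fix $\psi^\beta$ satisfying \eqref{adm}. The function
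$$\Omega=\omega+\sum_j(R_{|x_j|}\omega+R_{d_j}\omega)\in c_0(\Gamma)$$
dominates the profiles of $\psi^\beta$, $R_x\psi^\beta$ and $\Pi\psi^\beta$.

Let $0<\eta<1$. We make the following choices, in order:
\begin{itemize}
\item a finite set $X\subset\Gamma$ containing $e$, with $\Omega\leq\eta$ off $X$;
\item $N\in\N$ with $\|\Omega\|_\infty\leq\eta N$;
\item a finite symmetric set $Y\supset X$, with $\Omega\leq\eta/(N|X|)$ off $Y$;
\item $\gamma_1,\ldots,\gamma_N$ as in Lemma \ref{switch}.
\end{itemize}
Pick representatives $g_i\in G$ of the cosets $\gamma_i$, and $\dot a\in G$ of the cosets $a\in X$. Put $W=\bigcup_iX\gamma_iY$, and define
$$x'_j=x_j+\frac{4\eps}N\sum_{i=1}^N\delta_{g_id_j},\qquad\text{so that}\qquad R_{x'}=R_x+\frac{4\eps}N\sum_{i=1}^NR_{g_i}\Pi.$$

Fix $\beta\in\cK$ with $\|\beta\|_2\leq1$, and write $\psi=\psi^\beta$ and $\theta=R_x\psi$. We shall use the new terms in $x'$ to cancel $\theta$ on the cosets in $X$. For $a\in X$ and $1\leq i\leq N$, put
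$$\beta_{a,i}(z)=\eps^{-1}\theta(\dot ag_izg_i^{-1})\qquad(z\in Z).$$
Then $\|\beta_{a,i}\|_2\leq1$. By (I1), $\beta_{a,i}$ is the sum of an absolutely convergent series in $\cK$, and so belongs to $\cK$. The function $\psi_{a,i}=L_{\dot ag_i}\psi^{\beta_{a,i}}\in V^m$ satisfies
\begin{equation}\label{cancel}
\eps R_{g_i}\Pi\psi_{a,i}=\theta\quad\text{on the coset }a.
\end{equation}
Define $\Xi=\sum_{a,i}\psi_{a,i}$ and $\psi'=\psi-\Xi/4$.

The profiles of $\psi_{a,i}$, $R_x\psi_{a,i}$ and $\Pi\psi_{a,i}$ are at most $\eta/(N|X|)$ off $a\gamma_iY$. So Lemma \ref{switch}(i) gives
\begin{equation}\label{xi}
[R_x\Xi]\leq\eps+\eta,\qquad[\Pi\Xi]\leq\|\Omega\|_\infty\one_W+\eta.
\end{equation}
In the same way, the function $\omega'=\omega+\frac14\sum_{a,i}L_{\dot ag_i}\omega\in c_0(\Gamma)$ is at most $b+\eta/4$ on $Y$, and at most $\eta+(b+\eta)/4$ elsewhere. It does not depend on $\beta$. Since $e\notin W$, we have
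\begin{equation}\label{first}
[\psi']\leq\omega',\qquad\|\omega'\|_\infty\leq b+2\eta,\qquad\|\beta-(\Pi\psi')|_Z\|_2\leq\eta.
\end{equation}

Next we estimate the three terms in
$$R_{x'}\psi'=\Big(\theta-\frac\eps N\sum_iR_{g_i}\Pi\Xi\Big)-\frac14R_x\Xi+\frac{4\eps}N\sum_iR_{g_i}\Pi\psi.$$
By \eqref{xi}, the second has profile at most $(\eps+\eta)/4$. By Lemma \ref{switch}(ii), the third has profile at most $4\eps(\|\Omega\|_\infty/N+\eta)\leq8\eps\eta$. For the first term there are two cases. If $a\in X$, then $[\Pi\Xi-\Pi\psi_{a,i}](a\gamma_i)\leq\eta$ for each $i$, so by \eqref{cancel} the profile at $a$ is at most $\eps\eta$. If $h\notin X$, then $[\theta](h)\leq\eta$, so by \eqref{xi} and Lemma \ref{switch}(iii) the profile at $h$ is at most
$$\eta+\eps(2\|\Omega\|_\infty/N+\eta)\leq\eta+3\eps\eta.$$
Altogether,
\begin{equation}\label{second}
[R_{x'}\psi']\leq\eps':=\eps/4+2\eta+11\eps\eta.
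\end{equation}

The remainder $\beta-(\Pi\psi')|_Z$ belongs to $\cK$ by (I1). Apply the same construction to it after rescaling, continue in this way, and add the results. By \eqref{first} and \eqref{second}, we obtain \eqref{adm} for $x'$, with $\omega'/(1-\eta)$ and $\eps'/(1-\eta)$ in place of $\omega$ and $\eps$. If $\eta$ was chosen small enough, then $(b+2\eta)/(1-\eta)<B$ and $\eps'/(1-\eta)\leq\eps/2$.
\end{proof}

\begin{proposition}\label{hump}
Let $Z$ be a normal subgroup of $G$ such that $G/Z$ is ICC. Then no maximal left ideal of $\ell^1(G)$ admits interpolation along $Z$.
\end{proposition}

\begin{proof}
Suppose that $J$ is such an ideal. We first construct a starting point for the iteration. By (I2), $V_0\neq\{0\}$, so there is $\phi_0\in V_0$ with $\phi_0(e)=1=\|\phi_0\|_\infty$. Let $N\in\N$, and choose a finite set $F\ni e$ with $|\phi_0|\leq1/(3mN)$ off $F$. As $\Gamma$ is infinite, there are elements $s_{ij}$ $(1\leq i\leq N,\ 1\leq j\leq m)$, lying in distinct cosets of $Z$, such that the sets $s_{ij}F$ are pairwise disjoint. Put
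$$x^{(0)}_j=\frac1N\sum_{i=1}^N\delta_{s_{ij}}.$$
If $c_1,\ldots,c_m$ have modulus one, then the solution $\sum_{i,j}c_jL_{s_{ij}}\phi_0$ has norm at most $4/3$, and its value at $s_{ij}$ is within $1/3$ of $c_j$. Pairing with these solutions shows that
\begin{equation}\label{indep}
\operatorname{dist}\Big(\sum_j\lambda_jx^{(0)}_j,\,J\Big)\geq\frac12\sum_j|\lambda_j|\qquad(\lambda_1,\ldots,\lambda_m\in\C).
\end{equation}
If $[\psi]\leq\omega_0$, then each value of $[R_{x^{(0)}}\psi]$ is at most $N^{-1}$ times the sum of the values of $\omega_0$ at $mN$ distinct points. Since $\omega_0\in c_0(\Gamma)$, it follows that $x^{(0)}$ is $2^{-5}$-admissible for large $N$.

By Lemma \ref{step} there are $2^{-5-l}$-admissible tuples $x^{(l)}$ which converge to some $x\in\ell^1(G)^m$ with $\|x_j-x^{(0)}_j\|_1\leq1/4$ for each $j$. By \eqref{indep}, the elements $x_1,\ldots,x_m$ are linearly independent modulo $J$.

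Fix a unit vector $\beta\in\cK$, and choose $\psi^{(l)}\in V^m$ satisfying \eqref{adm} for $x^{(l)}$. These functions are bounded by $B$, so they have a pointwise cluster point $\psi\in V^m$. Then $R_x\psi=0$, whereas $(\Pi\psi)|_Z=\beta\neq0$. This contradicts Lemma \ref{density}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $J$ is a finitely-generated maximal left ideal of $\ell^1(G)$, and let $Z$ be the FC-hypercentre of $G$. By Propositions \ref{interp} and \ref{hump}, $G/Z$ is not ICC, and so $G=Z$. Lemma \ref{exists} now shows that the closed subspace $V\cap\ell^2(G)$ of $\ell^2(G)$ is non-zero. It is invariant under left translation, so the projection $Q$ onto it belongs to the von Neumann algebra generated by the operators $R_g$. Let $t>0$ be the canonical trace of $Q$.

We claim that $\delta_e$ is a finite sum of elements $y\in\ell^1(G)$ for which the support projection of $R_y$ has trace less than $t$. Since $G=Z$ is infinite, so is $\FC(G)$. Hence $G$ contains either a copy of $\Z$ or arbitrarily large finite subgroups. In the first case, take the Fourier coefficients of a smooth partition of unity on the circle whose members are supported on short arcs. In the second case, decompose $\delta_e$ into minimal projections of the group algebra of a large finite subgroup $F$; each has trace at most $|F|^{-1/2}$. This proves the claim.

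One of the summands $y$ lies outside $J$. By comparing traces, we see that the kernel of $R_y$ meets the range of $Q$ non-trivially. This contradicts Lemma \ref{density}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $J$ be a weak*-closed maximal left ideal, so that $V_0\neq\{0\}$.

Suppose that $Z=\FC(G)$ is finite. Then $G/Z$ is ICC, and $[\psi]\in c_0(G/Z)$ if and only if $\psi\in c_0(G)$. Let $\cK$ be the span of the functions $(R_d\psi)|_Z$ with $d\in G$ and $\psi\in V_0$. Then (I1) holds, and (I2) follows on choosing a basis of the finite-dimensional space $\cK$ from among these functions. This contradicts Proposition \ref{hump}.

Suppose that $\FC(G)$ contains an element $b$ of infinite order. The centraliser of the normal closure of $b$ has finite index in $G$. After replacing $b$ by a power, we may therefore suppose that the elements of its conjugacy class $D$ commute with one another. The monic polynomial $\prod_{c\in D}(t-\delta_c)$ has central coefficients and vanishes at $\delta_b$. By Lemma \ref{density}(i), $J$ contains a monic polynomial in $\delta_b$ with scalar coefficients. So for $\psi\in V_0$ and $g\in G$, the sequence $(\psi(gb^l))_{l\in\Z}$ satisfies a non-trivial linear recurrence. It also lies in $c_0(\Z)$, and hence is zero. Thus $V_0=\{0\}$, a contradiction.

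We conclude that $\FC(G)$ is an infinite torsion group, and so it is locally finite.
\end{proof}

\section{Examples}
\noindent
We begin with Theorem \ref{C}(ii), for which we need vectors with small coefficients in irreducible representations of the alternating groups $A_n$.

\begin{lemma}\label{alt}
Let $\eps>0$. For all large $n$ there are an irreducible representation $\pi$ of $A_n$ and a unit vector $\xi$ such that $|\langle\pi(g)\xi,\xi\rangle|\leq\eps$ for all $g\neq e$.
\end{lemma}

\begin{proof}
A permutation that moves $s$ points has a centraliser of order at most $(n-s)!\,s^{s/2}$ in $S_n$. Since $n!/(n-s)!\geq(n/3)^s$, a class of such elements in $A_n$ has size at least $\frac12(\sqrt n/3)^s$. There are at most $2^{s+1}$ of these classes. Hence $\sum_{D\neq\{e\}}|D|^{-1}\to0$ as $n\to\infty$, where $D$ runs over the conjugacy classes of $A_n$.

Choose an irreducible character $\chi$ at random, with probability $\chi(e)^2/|A_n|$. By the orthogonality relations, the last sum is the expectation of $\sum_{D\neq\{e\}}|\chi(D)/\chi(e)|^2$. Also, the probability that $\chi(e)\leq n^2$ is at most $2^{n+1}n^4/|A_n|$. So for large $n$ there is an irreducible representation $\pi$ of degree greater than $n^2$ whose character satisfies $|\chi(g)|\leq\eps\chi(e)/2$ for all $g\neq e$.

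On the unit sphere, the function $\xi\mapsto\langle\pi(g)\xi,\xi\rangle$ is $2$-Lipschitz and has mean $\chi(g)/\chi(e)$. By L\'evy's concentration inequality \cite{MS}, the set where it differs from its mean by more than $\eps/2$ has measure $O(\exp(-c\eps^2n^2))$, with $c>0$ an absolute constant. For large $n$ this is less than $1/n!$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Use Lemma \ref{alt} to choose odd integers $5\leq n_1<n_2<\cdots$, irreducible representations $\pi_k$ of $F_k=A_{n_k}$, and unit vectors $\xi_k$, such that $\phi_k(s)=\langle\pi_k(s)\xi_k,\xi_k\rangle$ has modulus at most $2^{-k}$ for $s\neq e$. Let $G$ be the subgroup of $\prod_kF_k$ generated by the two sequences $((1\,2\,3))_k$ and $((1\,2\,\cdots\,n_k))_k$. B.~H.~Neumann \cite{N1} showed that $G$ contains $H=\bigoplus_kF_k$.

The function $\phi(g)=\prod_k\phi_k(g_k)$ vanishes off $H$ and belongs to $c_0(G)$. Hence
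$$J=\{x\in\ell^1(G):R_x\phi=0\}$$
is a proper weak*-closed left ideal. We shall show that it is maximal.

Let $q_k\in\ell^1(F_k)$ be the element that acts in $\pi_k$ as the projection onto $\C\xi_k$, and as zero in the other irreducible representations of $F_k$. Then $R_{q_k}\phi=\phi$, and $q_k*\delta_s*q_k=\phi_k(s)q_k$ for $s\in F_k$. Put $Q_l=q_1*\cdots*q_l$, so that $\delta_e-Q_l\in J$. For $g\in G$, let $g^{(l)}\in G$ be obtained by replacing the first $l$ coordinates of $g$ by $e$. For $x\in\ell^1(G)$ we have
$$Q_l*x*Q_l=y_l*Q_l,\qquad\text{where}\quad y_l=\sum_{g\in G}x(g)\phi_1(g_1)\cdots\phi_l(g_l)\,\delta_{g^{(l)}}.$$
Therefore $y_l\in Q_l*x+J$. If $g\in H$, then $g^{(l)}=e$ for large $l$; if $g\notin H$, then $\phi_1(g_1)\cdots\phi_l(g_l)\to0$. By dominated convergence, $y_l\to R_x\phi(e)\,\delta_e$ in norm.

Let $x\notin J$. After translating $x$ on the left, we may suppose that $R_x\phi(e)\neq0$. Then $y_l$ is invertible for large $l$, and so $\ell^1(G)*x+J=\ell^1(G)$. Thus $J$ is maximal. It is not finitely-generated, by Theorem \ref{A}.
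\end{proof}

Our next example resolves the cases of finite generation that were left undecided for motion groups in \cite{W2}.

\begin{example}
Let $G=\R^n\rtimes SO(n)$, where $n\geq2$. This group is unimodular and Hermitian, and has no integrable irreducible representations; see \cite[Example 6.1]{W2}. By Theorem \ref{B}(iii), none of the weak*-closed maximal left ideals of $M(G)$ found there is finitely-generated.

Now let $n=2$, and let $U$ be the representation on $L^2(SO(2))$ induced by the character $x\mapsto\exp(ix_1)$. Consider $\mathcal J_{U,1}=\{\mu\in M(G):U(\mu)1=0\}$. Choose radial Schwartz functions $h_l$ on $\R^2$ whose Fourier transforms equal $1$ on the unit circle, and tend boundedly to $0$ elsewhere. Put $u_l(x,\theta)=h_l(x)$. Then $\delta_e-u_l\in\mathcal J_{U,1}$, and $u_l\to0$ strongly in the left regular representation. If $\mathcal J_{U,1}$ were finitely-generated, then by Theorem \ref{B}(i) it would equal $M(G)*(\delta_e-q)$ for a non-zero projection $q\in L^1(G)$. But then $q=u_l*q$ for all $l$, which forces $q=0$. So $\mathcal J_{U,1}$ is not finitely-generated.
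\end{example}

Finally, we show that Theorem \ref{B} does not extend to all unimodular groups. The mechanism is a convolution operator that is bounded below without being surjective, as in Willis's example for free groups (see \cite{C}).

\begin{example}\label{tree}
Let $T$ be the $3$-regular tree and let $G=\operatorname{Aut}(T)$. Let $K$ be the stabiliser of a vertex $o$, with normalised Haar measure $m_K$. Choose $s\in G$ sending $o$ to a neighbour, and put $a=m_K*\delta_s*m_K$, so that $a=a^*$. We claim that
$$J=M(G)*(\delta_e-m_K+a)=M(G)*(\delta_e-m_K)\oplus M(G)*a$$
is a maximal left ideal that is not generated by an idempotent.

Identify $M(G)*m_K$ with $\ell^1(T)$. Right convolution by $a$ becomes the operator $\Delta$ that averages over neighbours, and $M(G)/J\cong\ell^1(T)/\Delta\ell^1(T)$. The operator $\Delta$ is surjective on $\ell^\infty(T)$. Indeed, given $\theta$ with $|\theta|\leq1$, set $\phi(o)=0$, and give the neighbours of $o$ the value $\theta(o)$. Working outwards, give both children of a vertex $v\neq o$ with parent $v^-$ the value $(3\theta(v)-\phi(v^-))/2$. Then $\Delta\phi=\theta$ and $|\phi|\leq3$. It follows that $\Delta$ is bounded below on $\ell^1(T)$, and that its range is the pre-annihilator of $W=\{\psi\in\ell^\infty(T):\Delta\psi=0\}$.

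For $v\in T$, let $\phi_v\in W$ take the value $(-1/2)^l$ at distance $2l$ from $v$, and $0$ at odd distances. Let $B_l$ be the ball of radius $l$ about $o$. We show by induction that each $\psi\in W$ agrees on $B_l$ with a linear combination of the $\phi_v$ with $v\in B_l$. The case $l=0$ is clear. For the inductive step we may suppose that $\psi$ vanishes on $B_l$. Its values on the children of each vertex at distance $l$ from $o$ then sum to zero. For siblings $v',v''$ at distance $l+1$, we have $\phi_{v'}-\phi_{v''}=\frac32(\delta_{v'}-\delta_{v''})$ on $B_{l+1}$, and the step follows.

Let $K_l$ be the pointwise stabiliser of $B_l$. A $K_l$-invariant element of $W$ is determined by its values on $B_l$. So the $K_l$-average of $\psi$ lies in the span of the $\phi_v$. These averages converge boundedly and pointwise to $\psi$, and hence the span is weak*-dense in $W$.

Let $x\in\ell^1(T)\setminus\Delta\ell^1(T)$. Then $\langle\phi_v,x\rangle\neq0$ for some $v$, and after a translation we may take $v=o$. The $K$-average of any $\psi\in W$ is $\psi(o)\phi_o$, and so
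$$m_K*x-\langle\phi_o,x\rangle\delta_o\in\Delta\ell^1(T).$$
Thus $x$ generates the quotient module. This module is non-zero because $W\neq\{0\}$, and so $J$ is maximal.

Suppose that $J=M(G)*(\delta_e-q)$ for an idempotent $q$. Then $J*q=\{0\}$, so $q^*\in M(G)*m_K$ and $q^**a=0$. Since $\Delta$ is injective on $\ell^1(T)$, we get $q=0$, which is impossible because $J$ is proper.
\end{example}

\section{Open Questions}
\noindent
Theorem \ref{C}(i) gives a necessary condition for the existence of weak*-closed maximal left ideals. It is not sufficient, as infinite abelian torsion groups show, and we have not obtained a characterisation.

\begin{question}
For which discrete groups $G$ does $\ell^1(G)$ have a weak*-closed maximal left ideal?
\end{question}

In the proof of Theorem \ref{B}, amenability alone produces a projection in $C^*(G)$. The Hermitian hypothesis is used again only to place this projection in $L^1(G)$. The group in Example \ref{tree} is not amenable.

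\begin{question}
Let $G$ be an amenable locally compact group. Is every finitely-generated maximal left ideal of $M(G)$ generated by a projection?
\end{question}

\end{document}
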